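\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}{Setup}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\er}{\mathfrak{e}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title[Quantization in non-fibrating polarizations]{Riemann--Roch and Toeplitz quantization in non-fibrating polarizations via a weighted Bochner formula}
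\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a vanishing theorem and a Riemann--Roch formula for polarizations of a compact prequantizable symplectic manifold $(M,\omega,L)$ whose real directions form a Riemannian foliation. The polarization may be real, complex or mixed, of any signature, and its leaves may be dense. For large $k$, the cohomology of the sheaf of polarized sections of $L^{\otimes k}$ is finite dimensional and lies in one degree.

The main analytic ingredient is a Bochner formula for the non-elliptic complex of the polarization, in Sobolev spaces whose order depends on the form degree.

When the polarization is non-negative, we construct Toeplitz operators on the distributional polarized sections. Through them the whole star product of Wang--Yau acts asymptotically, and this action is equivalent to all orders to Berezin--Toeplitz quantization. A heat kernel residue defines an inner product for which the equivalence is asymptotically unitary. In particular, the quantization is independent of the polarization.

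Finally, we show that completeness of the leaves cannot replace the Riemannian hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
Geometric quantization of a compact K\"ahler manifold rests on three theorems. For high powers of the prequantum line bundle, the higher cohomology vanishes, the Riemann--Roch formula counts the quantum states, and Toeplitz operators make a deformation quantization act on these states \cite{BMS,Sch}. All three depend on ellipticity. The complex of a polarization with real directions is not elliptic, and it is usually studied by passing to the leaf space and selecting the Bohr--Sommerfeld leaves. Do the three theorems hold for real and mixed polarizations, even when there is no Hausdorff leaf space and no compact leaf?

We prove that they do whenever the real directions form a Riemannian foliation. Our starting point is the work of Wang--Yau \cite{WY}. They attach to every polarization a star product $\star$, and to every function $f$ a series $\sum_r T_{f,r,k}$ of differential operators, which acts on polarized sections when it terminates. For general $f$, this series was known to be the expansion of an operator on quantum states for K\"ahler manifolds and for the standard torus \cite[Subsection 1.4]{WY}. They point out that such a calculus is generally missing for mixed polarizations.

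We work throughout in the following setting.

\begin{setup}\label{setup}
$(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$, and $L$ is a prequantum line bundle, of curvature $-\ii\omega$. The subbundle $P\subset TM_\C$ is a polarization: it is Lagrangian, $P\cap\overline P$ has constant rank, and $P$ and $P+\overline P$ are involutive. Finally, $\mathbf L$ is a Hermitian line bundle with a unitary connection that is flat along $P$, and $L^{(k)}:=L^{\otimes k}\otimes\mathbf L$.
\end{setup}

Put $Q=TM_\C/P$ and $F=P\cap TM$, and let $\ell$ be the rank of $F$. Let $\nu$ be the number of negative eigenvalues of the Hermitian form $\ii\omega(v,\overline v)$ on $P$. We call $P$ \emph{non-negative} if $\nu=0$. We call $P$ \emph{Riemannian} if $F$ is a Riemannian foliation, that is, if $TM/F$ has a metric parallel for the Bott connection. This holds when $F=0$, when $F$ is tangent to a fibration (the \emph{reducible} case), and in many cases with non-compact leaves; see Subsection \ref{sub:examples}.

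Let $\mathcal L^{(k)}$ be the sheaf of smooth polarized sections of $L^{(k)}$. Its cohomology is computed by the complex $(\Gamma(M,\bigwedge P^*\otimes L^{(k)}),d_P)$ \cite{Raw}. We write $H^*_{-\infty}(M,L^{(k)})$ for the cohomology of the same complex with distributional coefficients. Its degree zero part is the space of quantum states
\[
\cH_{P,k}:=\Gamma_P^{-\infty}(M,L^{(k)}).
\]
Our first main result is:

\begin{theorem}\label{main1}
Under Setup \ref{setup}, let $P$ be Riemannian. For all sufficiently large $k$,
\[
H^q(M,\mathcal L^{(k)})=0\quad\text{if }q\neq\ell+\nu,\qquad H^q_{-\infty}(M,L^{(k)})=0\quad\text{if }q\neq\nu,
\]
and, with $M$ oriented by $\omega^n$,
\[
\dim H^{\ell+\nu}(M,\mathcal L^{(k)})=\dim H^{\nu}_{-\infty}(M,L^{(k)})=\int_M\ch(L^{(k)})\Td(Q).
\]
\end{theorem}

These are the ordinary, unreduced cohomology groups. No Diophantine condition is imposed on the leaves.

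Now let $J$ be any $\omega$-compatible almost complex structure, and let $\Delta_k=\nabla^*\nabla$ be the associated Bochner Laplacian on $L^{(k)}$. Its lowest cluster of eigenvalues spans the almost K\"ahler quantization $\cH_{J,k}$ (Theorem \ref{gap}). Let $\Pi_k$ be the projection onto $\cH_{J,k}$. It has a smooth kernel, so it restricts to a map
\[
B_k:\cH_{P,k}\to\cH_{J,k},
\]
which represents the Blattner--Kostant--Sternberg pairing. Put $\nm{u}_r=\nm{(1+k^{-1}\Delta_k)^{r/2}u}_{L^2}$. For a formal function $f=\sum\hbar^jf_j$, put $f_{[N]}=\sum_{j\leq N}(\ii/k)^jf_j$. We write $\sim$ between two operator expressions if, for every $N$, they differ by $O(k^{-N-1})$ in norm once each formal function $f$ is replaced by $f_{[N]}$. Our second main result is:

\begin{theorem}\label{main2}
Under Setup \ref{setup}, let $P$ be Riemannian and non-negative. For large $k$, the map $B_k$ is an isomorphism. For each large integer $s$, the norms $\nm{B_ku}$ and $\nm{u}_{-s}$ on $\cH_{P,k}$ are equivalent uniformly in $k$. Define Toeplitz operators by
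\[
T_{f,k}:\cH_{P,k}\to\cH_{P,k},\qquad T_{f,k}u=B_k^{-1}\Pi_k(fu).
\]
Then there are formal series of differential operators $\cI=\operatorname{Id}+O(\hbar)$ and $\mathcal G=\operatorname{Id}+O(\hbar)$ such that, for all $f,g\in\mathcal C^\infty(M)$:
\begin{enumerate}
\item $B_kT_{f,k}B_k^{-1}\sim\Pi_k(\mathcal Gf)\Pi_k$;
\item $T_{\cI f,k}\,T_{\cI g,k}\sim T_{\cI(f\star g),k}$, where $\star$ is the star product of \cite{WY};
\item for every $N$ there is $C>0$ such that, for all large $k$ and all $u\in\cH_{P,k}$,
\[
\Big\lVert T_{(\cI f)_{[N]},k}\,u-\sum_{r=0}^NT_{f,r,k}\,u\Big\rVert_{-s-N-1}\leq Ck^{-(N+1)/2}\nm{u}_{-s}.
\]
\end{enumerate}
\end{theorem}

If $P=T^{0,1}_JM$ and $\mathbf L$ is trivial, then $B_k$ is the identity and $T_{f,k}$ is the usual Toeplitz operator. Part (3) is the general counterpart of the torus expansion in \cite[Section 6]{WY}. The exponent looks different because each derivative in our norms carries a factor $k^{-1/2}$.

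When $\ell>0$, the quantum states are not square integrable, and there may be no Bohr--Sommerfeld set over which to integrate. Our third main result reads an inner product off their singularities. It uses an almost complex structure \emph{adapted} to $P$, as constructed in Proposition \ref{adapted}.

\begin{theorem}\label{main3}
In the setting of Theorem \ref{main2}, let $J$ be adapted to $P$, and assume $\iota_YR^{\mathbf L}=0$ for all $Y\in F$. For large $k$, the limit
\[
\langle u,v\rangle_P:=\lim_{t\to0^+}(4\pi t)^{\ell/2}\langle e^{-t\Delta_k}u,v\rangle
\]
exists and is an inner product on $\cH_{P,k}$. The map $(\pi/k)^{\ell/4}B_k$ is asymptotically unitary: its singular values tend to $1$ uniformly as $k\to\infty$.
\end{theorem}

For $\ell=0$ this is the $L^2$ product. For a Lagrangian fibration it is the $L^2$ product on the Bohr--Sommerfeld fibres.

\begin{corollary}[Independence of polarization]\label{indep}
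Let $P_1,P_2$ be non-negative Riemannian polarizations of $(M,\omega)$, and let $\mathbf L$ be trivial. For large $k$ there are unitary maps $U_k:\cH_{P_1,k}\to\cH_{P_2,k}$ such that $\nm{U_kT^{P_1}_{f,k}U_k^{-1}-T^{P_2}_{f,k}}\to0$ for every $f\in\mathcal C^\infty(M)$.
\end{corollary}

The classical hypothesis on a polarization is that its leaves be complete affine manifolds \cite{Sni}. It does not suffice for Theorem \ref{main1}.

\begin{theorem}\label{main4}
There is a prequantized two-torus with a real polarization such that all leaves are complete, the foliation is homeomorphic to a linear one, and $H^1(M,\mathcal L^{\otimes k})$ is infinite dimensional for every $k\geq1$.
\end{theorem}

We do not know whether $\cH_{P,k}$ itself is finite dimensional for all polarizations with complete leaves.

\subsection{Analytic mechanism behind Theorems \ref{main1} and \ref{main2}}
Let $Y$ be tangent to $F$ and let $\omega(X,Y)=1$. To leading order, $[\nabla_X,\nabla_Y]=-\ii k$. Parallel transport along the leaves therefore shifts the transverse frequency of a section at constant speed. In the frequency variable, the leafwise differential resembles the de Rham differential of $\mathbb R^\ell$, however recurrent the leaves are. This is why small divisors do not occur. The Riemannian hypothesis says that holonomy preserves the length of the frequency, so that it cannot undo this drift.

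A Gaussian weight in the frequency would turn $d_P$ into a Dolbeault operator, but distributions call for polynomial weights. We measure a form having $p$ indices along $F$ in the Sobolev space of order $p-s$. The resulting Dirac operator is not elliptic. It nevertheless obeys a Bochner formula (Theorem \ref{bochner}), in which $s$ plays the role of Witten's deformation parameter \cite{Wit}. For fixed $k$, the formula gives Fredholm estimates for all large $s$ at once. For fixed $s$ and large $k$, it compares the kernel with the lowest Landau level. The resulting spectral gap lets us correct the truncated series of \cite{WY} to exact polarized sections.

\subsection{Relation to previous work}
\subsubsection{Reducible polarizations}
For $F=0$, Theorem \ref{main1} is the classical asymptotic vanishing theorem together with Hirzebruch's formula. \'Sniatycki \cite{Sni} computed the cohomology of a Lagrangian fibration. The closest predecessor is Andersen \cite{And}, who proved finite dimensionality and an index theorem for reducible non-negative polarizations; see also \cite{FFY,HKY}. These arguments use the fibration over the leaf space.

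\subsubsection{Non-compact leaves}
Linear real polarizations of tori can be treated by the representation theory of the Heisenberg group, as in Flaminio--Forni \cite{FF} and Cosentino--Flaminio \cite{CF}. That case is the model for our mechanism. Miranda--Presas \cite{MP} studied foliations of the two-torus. The theorems of \cite{Kor,LLSS} on Riemannian foliations concern a different problem, in which the leaves lie in the kernel of the curvature. We are not aware of an earlier finiteness or index theorem for a general class of polarizations with non-compact leaves.

\subsubsection{Operators and pairings}
Leung--Yau \cite{LY} constructed Toeplitz-type operators for transversal real polarizations with compact leaves. Yamashita \cite{Yam} constructed strict quantizations on the Bohr--Sommerfeld spaces of Lagrangian fibre bundles. Projections of Bohr--Sommerfeld states to holomorphic sections were studied by Borthwick--Paul--Uribe \cite{BPU}. For comparisons of polarizations on abelian and toric varieties, see \cite{BMN,WY2}. The Toeplitz calculus on $\cH_{J,k}$, to which Theorem \ref{main2}(1) reduces ours, is developed in \cite{ILMM}. Weights in phase space, and ladder operators between Landau levels, appear in Faure--Tsujii \cite{FT} and Charles \cite{Cha}.

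\subsection{Structure of the paper}
Section \ref{sec:calc} sets up the geometry and an operator calculus. Section \ref{sec:bochner} proves the Bochner formula, and Section \ref{sec:RR} deduces Theorem \ref{main1}. Section \ref{sec:toeplitz} proves Theorems \ref{main2} and \ref{main3} and Corollary \ref{indep}. Section \ref{sec:ex} gives examples and proves Theorem \ref{main4}. Results of \cite{WY} are used only in Subsection \ref{sub:star}.

\subsection{Notations}
We put $h=k^{-1/2}$ and $g_J=\omega(\,\cdot\,,J\,\cdot\,)$. The $L^2$ product is taken with respect to $\omega^n/n!$ and is linear in its first argument. Its norm is $\nm{\,\cdot\,}$. The curvature of a bundle $\mathcal V$ is $R^{\mathcal V}$. We write $E$ for the symplectic orthogonal of $F$. Thus $E_\C=P+\overline P$, and $E$ is involutive.

\section{Riemannian polarizations and a uniform operator calculus}\label{sec:calc}
Subsection \ref{sub:calc} collects facts about the Bochner Laplacian. Subsection \ref{sub:adapted} constructs a metric adapted to $P$. Subsection \ref{sub:comm} records the commutator identities that this metric satisfies.

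\subsection{A calculus uniform in the level}\label{sub:calc}
Fix a compatible $J$ and a connection on $TM$ preserving $g_J$ and $J$. Let $\mathcal V$ be a Hermitian bundle with unitary connection, independent of $k$. On $\mathcal V\otimes L^{(k)}$ we have
\begin{equation}\label{ccr}
[h\nabla_X,h\nabla_{X'}]=-\ii\omega(X,X')+h\cdot h\nabla_{[X,X']}+h^2R^{\mathcal V\otimes\mathbf L}(X,X').
\end{equation}
For a parameter $\mu\geq1$, put
\[
\Box=h^2\nabla^*\nabla,\qquad\Lambda=(\mu^2+\Box)^{1/2},\qquad\nm u_r=\nm{\Lambda^ru}\quad(r\in\mathbb Z),
\]
and let $L^2_r$ be the corresponding Sobolev space. We use the same symbols for all $\mathcal V$. Then $\Box$ and $\Lambda$ commute with parallel bundle maps. We write $\ad T=\Box T-T\Box$.

Let $\Diff^m$ consist of the families $\sum_{j\leq m}b_j(h)(h\nabla)^j$, where the $b_j$ are bundle maps depending polynomially on $h$. Let $\Op^m$ consist of the families, indexed by $k$ and $\mu$, that are uniformly bounded from $L^2_{r+m}$ to $L^2_r$ for each $r$. Note that $\Op^{m-1}\subset\mu^{-1}\Op^m$.

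\begin{proposition}\label{calculus}
Let $T\in\Diff^m$, $z\in\mathbb Z$ and $N\in\mathbb N$.
\begin{enumerate}
\item $\ad T\in\Diff^m+h\Diff^{m+1}$.
\item $T\in\Op^m$. The norms $\nm{\,\cdot\,}_r$ for two choices of $J$ are uniformly equivalent.
\item $\Lambda^{-z}T\Lambda^z-\sum_{j<N}(-1)^j\binom{z/2}{j}\Lambda^{-2j}\ad^jT\in\Op^{m-N}$.
\end{enumerate}
\end{proposition}

This is a uniform version of \cite[Appendix B]{CM}, and we prove it in Appendix \ref{app}. It gives
\begin{equation}\label{comm}
[T,\Lambda^z]\in(h+\mu^{-1})\Op^{m+z-1}.
\end{equation}
For $T\in\Diff^1$, the case $N=2$ gives, with $C$ independent of $z$,
\begin{equation}\label{conj1}
\nm{(\Lambda^{-z}T\Lambda^z-T)u}\leq(C|z|h+C_z\mu^{-1})\nm u.
\end{equation}
We also need the following theorem of Guillemin--Uribe \cite{GU}, in the form of Ma--Marinescu \cite[Corollary 1.2]{MM}.

\begin{theorem}\label{gap}
There is $C>0$ such that the spectrum of $\Box$ on $\mathcal V\otimes L^{(k)}$ lies in
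\[
[n-Ch^2,n+Ch^2]\cup[n+2-Ch^2,\infty).
\]
For large $k$, the first interval contains $\int_M\ch(\mathcal V\otimes L^{(k)})\Td(T^{1,0}M)$ eigenvalues, counted with multiplicity.
\end{theorem}

For trivial $\mathcal V$, the corresponding eigensections span $\cH_{J,k}$.

\subsection{Adapted almost complex structures}\label{sub:adapted}
From now on, until the end of Section \ref{sec:toeplitz}, $P$ is Riemannian.

\begin{proposition}\label{adapted}
There are a compatible $J$, orthogonal splittings $TM=F\oplus G\oplus W$ and $P=F_\C\oplus P_+\oplus P_-$, and a metric connection on $TM$ preserving $J$ and all the summands, with the following properties.
\begin{enumerate}
\item $JG=F$, $F\oplus W=E$, $W^{0,1}=P_+\oplus\overline{P_-}$, and $P_-$ has rank $\nu$.
\item The curvature is annihilated by contraction with $F$. A local section $e$ of $G\oplus W$ is parallel along $F$ if and only if $[e,\Gamma(F)]\subset\Gamma(F)$.
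\item Local sections of $F$ that are parallel along $F$ commute and are divergence free.
\end{enumerate}
\end{proposition}

We call such a $J$ \emph{adapted} to $P$.

\begin{proof}
Choose a Bott-parallel metric on $TM/F$. The subbundles $E/F$ and $P/F_\C$ are parallel, by involutivity. So is the form induced by $\omega$ on $E/F$, because $d\iota_Y\omega$ vanishes on $E$ for $Y\in\Gamma(F)$.

The preimage in $TM$ of $(E/F)^\perp$ is a symplectic subbundle in which $F$ is Lagrangian. Let $G$ be a Lagrangian complement of $F$ in it, and let $W$ be the symplectic orthogonal of $F\oplus G$. Then $W\cong E/F$. The form $\ii\omega(v,\overline v)$ is nondegenerate on $P\cap W_\C\cong P/F_\C$. Let $P_\pm$ be its positive and negative spectral subbundles with respect to the chosen metric. They are parallel modulo $F$. Define $J$ on $W$ by (1). On $F\oplus G$, let $J$ be the compatible structure for which $JG=F$ and $g_J|_G$ is the chosen metric.

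The metric $g_J$ on $G\oplus W\cong TM/F$ is again parallel. This metric and the subbundles $G,P_\pm,\overline{P_\pm}$ descend to the local leaf spaces of $F$. Project the Levi-Civita connection of a local leaf space onto these subbundles, pull it back, and transport it from $G$ to $F$ by $J$. This gives a global connection satisfying (2).

Let $x^1,\dots,x^\ell$ be independent local first integrals of $E$, and let $Y\in\Gamma(F)$ be parallel along $F$. The forms $\iota_Y\omega$ and $dx^j$ vanish on $E$, and their values on $F$-parallel sections of $G$ are constant along $F$. Hence $Y$ is a combination of the Hamiltonian vector fields of the $x^j$, with coefficients constant along $F$. These fields are divergence free. They are tangent to $F$, so they commute. This proves (3).
\end{proof}

\subsection{Commutator identities}\label{sub:comm}
Fix these data. We use local frames that are parallel along $F$: an orthonormal frame $(X_j)$ of $G$, the frame $Y_j=JX_j$ of $F$, and a unitary frame $(V_a)$ of $P_+\oplus P_-$ respecting the splitting. Let $(\theta^j,\vartheta^a)$ be the coframe of $P$ dual to $(Y_j,V_a)$.

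The bundle $S=\bigwedge P^*$ inherits a unitary connection. It is bigraded by the degree $p$ in the $\theta^j$ and the degree $p'$ in the $\vartheta^a$. On $S\otimes L^{(k)}$, let $\eta,\xi,\zeta$ be the restrictions of $h\nabla$ to $F,G,W$. We identify $G$ with $F$ by $J$, so that $\eta$ and $\xi$ take values in the same bundle. Their components are $\eta_j=h\nabla_{Y_j}$ and $\xi_j=h\nabla_{X_j}$.

The $\eta_j$ commute and are skew-adjoint. For an $F$-parallel section $e$ of $G\oplus W$, Proposition \ref{adapted}(2) gives
\begin{equation}\label{eY}
[h\nabla_e,\eta_j]=-\ii\omega(e,Y_j)+h^2R^{\mathbf L}(e,Y_j)+h\cdot h\nabla_{[e,Y_j]},\qquad[e,Y_j]\in\Gamma(F).
\end{equation}
The form $R^{\mathbf L}$ is imaginary and vanishes on $P\times P$, so it vanishes on $E\times F$. The first two terms of \eqref{eY} are therefore zero when $e$ lies in $W$.

Since $[Y_i,Y_j]=0$ and $[Y_j,V_a]\in\Gamma(F_\C)$, we have
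\begin{equation}\label{dP}
hd_P=\sum_j\theta^j\wedge\eta_j+\Big(\sum_a\vartheta^a\wedge h\nabla_{V_a}+hb_{0,1}\Big)+hb_{-1,2},
\end{equation}
where $b_{0,1}$ and $b_{-1,2}$ are bundle maps of the indicated bidegrees.

The next lemma expresses the drift of the transverse frequency. It improves \eqref{conj1} by one order.

\begin{lemma}\label{drift}
We have $\ad\eta-2\ii\xi\in h(\Diff^1\eta+\Diff^1)$ and $\ad^2\eta\in\Diff^2\eta+\Diff^2$. For $z\in\mathbb Z$, with $C$ independent of $z$,
\begin{equation}\label{conj2}
\big\lVert(\Lambda^{1-z}\eta\Lambda^z-\Lambda\eta+\ii z\Lambda^{-1}\xi)u\big\rVert\leq(C|z|h+C_z\mu^{-1})(\nm{\eta u}+\nm u).
\end{equation}
\end{lemma}
\begin{proof}
In an $F$-parallel orthonormal frame $(e)$ of $TM$,
\[
\Box=-\sum_e\big((h\nabla_e)^2+h\operatorname{div}(e)\,h\nabla_e\big).
\]
The first claim follows from \eqref{eY} and $\sum_e\omega(e,Y_j)e=X_j$. The connection on the factor $F^*$ contributes only terms in $h\Diff^1\eta$. The second claim follows from the first and Proposition \ref{calculus}(1). For \eqref{conj2}, apply Proposition \ref{calculus}(3) with $N=3$ and multiply on the left by $\Lambda$. The term $j=2$ and the remainder lie in $\Op^{-1}\eta+\Op^{-1}$.
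\end{proof}

Define three partial Dirac operators:
\begin{gather*}
\sD_F=\sum_j(\theta^j\wedge{}-\iota_{Y_j})\eta_j,\qquad\sD_G=-\ii\sum_j(\theta^j\wedge{}+\iota_{Y_j})\xi_j,\\
\sD_W=\sqrt2\sum_a(\vartheta^a\wedge h\nabla_{V_a}-\iota_{V_a}h\nabla_{\overline V_a}).
\end{gather*}
Let $p_\pm$ denote the degree in $P_\pm^*$, and put
\[
\tau_F=2p-\ell,\qquad\tau_W=2p_++2(\nu-p_-)-(n-\ell),\qquad\tau=\tau_F+\tau_W.
\]
The endomorphism $\tau$ of $S$ is parallel, with eigenvalues in $\{-n,-n+2,\dots,n\}$. Its lowest eigenbundle is $\det P_-^*$, which lies in degree $\nu$.

\begin{lemma}\label{lich}
The operator $\sD_F$ is symmetric, and
\begin{align*}
\sD_F^2&=\eta^*\eta,&\sD_G^*\sD_F+\sD_F\sD_G&\in\tau_F+h(\Diff^0\eta+\Diff^0),\\
\sD_G^*\sD_G&\in\xi^*\xi+h\Diff^1,&\sD_W^*\sD_F+\sD_F\sD_W&\in h\Diff^0\eta,\\
\sD_W^*\sD_W&\in\zeta^*\zeta+\tau_W+h\mathscr R,&\sD_W^*\sD_G+\sD_G^*\sD_W&\in h\Diff^1,
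\end{align*}
where $\mathscr R=\Diff^0\zeta+\Diff^0\eta+\Diff^0$.
\end{lemma}
\begin{proof}
The three operators have the form $\sum_ec(e)h\nabla_e$, summed over frames of $F$, $G$ and $W$, for a parallel skew-adjoint Clifford action $c$ of $TM$ on $S$. The adjoints of $\sD_G$ and $\sD_W$ differ from them by $h\Diff^0$. Expand the products using the Clifford relations and \eqref{ccr}. The terms containing $\omega$ sum to $\tau_F$ and $\tau_W$. No term $h\xi$ occurs in $\sD_W^*\sD_W$, because $E$ is involutive. For the three formulas involving $\sD_F$, use \eqref{eY}, the remark following it, and the fact that the $\eta_j$ commute with each other and with every $c(e)$.
\end{proof}

\section{A weighted Bochner formula}\label{sec:bochner}
This section contains the main estimate. We prove it in Subsection \ref{sub:bochner} and derive a Hodge theorem from it in Subsection \ref{sub:hodge}.

Fix an integer $s\geq1$ and a number $\lambda\in[1,\sqrt s]$. \emph{In Sections \ref{sec:bochner} and \ref{sec:RR}, the constants $C$, and those implied by $O(\,\cdot\,)$, are independent of $k,s,\lambda,\mu$.} Finitely many constants $C_s$ depending on $s$ occur in Subsection \ref{sub:bochner}, always in the product $C_s\mu^{-1}$. We fix $\mu=\mu(s)\geq s^2$ so large that these products are at most $\frac12$.

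\subsection{The weighted Dirac operator}\label{sub:bochner}
Let $\Xi$ act in bidegree $(p,p')$ by $(\sqrt2\lambda)^{-p'}\Lambda^{s-p}$. Put
\[
\widetilde d=\Xi^{-1}(hd_P)\Xi,\qquad\cD=\widetilde d+\widetilde d^{\,*}.
\]
We measure a smooth form $u$ by an energy $\cE=\cE(u)$ and an error size $\er=\er(u)$:
\[
\cE^2=\nm{\eta\Lambda u}^2+s^2\nm{\xi\Lambda^{-1}u}^2+\lambda^2\nm{\zeta u}^2,\qquad\er=s^{-1}\cE+(1+\lambda sh)\nm u.
\]

\begin{theorem}\label{bochner}
For every smooth section $u$ of $S\otimes L^{(k)}$,
\[
\Big|\nm{\cD u}^2-\cE^2-\langle(s\tau_F+\lambda^2\tau_W)u,u\rangle\Big|\leq C\er(\cE+\er).
\]
\end{theorem}

We first compare $\cD$ with the simpler operator
\[
\cD_0=\sD_F\Lambda+s\sD_G\Lambda^{-1}+\lambda\sD_W.
\]

\begin{lemma}\label{prelim}
For smooth $u$ the following estimates hold.
\begin{enumerate}
\item $\nm{\eta u}_1\leq C(\cE+\nm u)$, and $s\nm{\eta u}+\nm{[\eta,\Lambda]u}+s\nm{[\xi,\Lambda^{-1}]u}\leq C\er$.
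\item $0\leq\nm u^2-\mu^2\nm u_{-1}^2\leq Cs^{-2}(\cE+\nm u)^2$.
\item $\nm{(\Lambda^r\cD\Lambda^{-r}-\cD_0)u}\leq C\er$ for integers $|r|\leq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{conj2} with $z=1$, we have $\nm{[\eta,\Lambda]u}\leq C(\nm{\eta u}+\nm u)$. Since $\nm{\eta u}\leq\mu^{-1}\nm{\eta u}_1$, the first bound follows by absorption. The others follow from it, from \eqref{comm} and from $\mu\geq s^2$.

(2) The middle expression equals $\nm{h\nabla w}^2$, where $w=\Lambda^{-1}u$. By definition, $\nm{\xi w}\leq s^{-1}\cE$. By \eqref{comm},
\[
\nm{\eta w}+\nm{\zeta w}\leq C\mu^{-1}(\nm{\eta u}+\nm{\zeta u}+\nm u)\leq C\mu^{-1}(\cE+\nm u).
\]

(3) We treat the three terms of \eqref{dP} and their adjoints, one bidegree at a time. The first term contributes $\Lambda^{1-z}\eta\Lambda^z$ with $z=s+O(1)$, followed by exterior multiplication. Its adjoint contributes $-\Lambda^{1-z}\eta\Lambda^z$ with $z=-s+O(1)$, followed by contraction. By (1), the right side of \eqref{conj2} is $O(\er)$. Replacing $z$ by $\pm s$ costs $O(\nm{\Lambda^{-1}\xi u})=O(\nm u)$. These two contributions therefore add up to
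\[
\Lambda\sD_Fu+s\Lambda^{-1}\sD_Gu+O(\er)=\sD_F\Lambda u+s\sD_G\Lambda^{-1}u+O(\er).
\]
The second term and its adjoint are multiplied by $\sqrt2\lambda$ and conjugated by $\Lambda^z$ with $|z|\leq Cs$. By \eqref{conj1}, they contribute $\lambda\sD_Wu$ up to an error $(C\lambda sh+C_s\mu^{-1})\nm u$. The third term and its adjoint become elements of $\Op^{-1}$, of norm at most $C_s\mu^{-1}$ on $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bochner}]
Write $\equiv$ for equality up to $O(\er(\cE+\er))$. Since $\nm{\cD_0u}\leq C\cE$, Lemma \ref{prelim}(3) gives $\nm{\cD u}^2\equiv\nm{\cD_0u}^2$. We expand this square using Lemmas \ref{lich} and \ref{prelim}(1). The diagonal terms are
\begin{align*}
\nm{\sD_F\Lambda u}^2&=\nm{\eta\Lambda u}^2,\\
s^2\nm{\sD_G\Lambda^{-1}u}^2&=s^2\nm{\xi\Lambda^{-1}u}^2+O(s^2\mu^{-1}\nm u^2),\\
\lambda^2\nm{\sD_Wu}^2&=\lambda^2\nm{\zeta u}^2+\lambda^2\langle\tau_Wu,u\rangle+O\big(\lambda^2h\nm u(\nm{\zeta u}+\nm{\eta u}+\nm u)\big).
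\end{align*}
Their sum is $\equiv\cE^2+\lambda^2\langle\tau_Wu,u\rangle$, because $\lambda^2h\nm u\leq\er$.

In the first cross term, we move the powers of $\Lambda$ to the left, where they cancel:
\[
2s\operatorname{Re}\langle\sD_F\Lambda u,\sD_G\Lambda^{-1}u\rangle\equiv2s\operatorname{Re}\langle\sD_Fu,\sD_Gu\rangle\equiv s\langle\tau_Fu,u\rangle.
\]

For the second cross term, Lemma \ref{lich} gives
\[
\langle\sD_Wu,\sD_F\Lambda u\rangle=-\langle\Lambda\sD_W^*\sD_Fu,u\rangle+O(h\nm{\eta u}_1\nm u).
\]
Here it is essential that $\sD_W^*\sD_F+\sD_F\sD_W$ has no term of order zero. Hence
\[
2\operatorname{Re}\langle\sD_F\Lambda u,\sD_Wu\rangle=\langle[\sD_F,\Lambda]u,\sD_Wu\rangle+\langle[\sD_W^*,\Lambda]\sD_Fu,u\rangle+O(h\nm{\eta u}_1\nm u).
\]
By \eqref{comm}, $\lambda$ times this is $O(\er\cE+\lambda(h+\mu^{-1})\nm{\eta u}_1\nm u)$, which is $\equiv0$.

For the last cross term, put $T=\sD_W^*\sD_G\in\Diff^2$. Then
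\[
2\operatorname{Re}\langle\sD_G\Lambda^{-1}u,\sD_Wu\rangle=\big\langle([T,\Lambda^{-1}]+\Lambda^{-1}(T+T^*))u,u\big\rangle=O\big((h+\mu^{-1})\nm u^2\big).
\]
After multiplication by $s\lambda$, this is $O(\er^2)$.
\end{proof}

\subsection{A Hodge theorem for distributional cohomology}\label{sub:hodge}

\begin{proposition}\label{hodge}
There is $\epsilon_0>0$ with the following property. If $s^{-1}+\lambda h\leq\epsilon_0$, then $\cD$ is essentially self-adjoint on smooth forms, its closure is Fredholm, and $\Xi$ induces a graded isomorphism $\ker\cD\cong H^*_{-\infty}(M,L^{(k)})$.
\end{proposition}
\begin{proof}
Put $\epsilon=s^{-1}+\lambda h$ and $\mathcal M=\cE+s\nm u$, so that $\er\leq\epsilon\mathcal M$. For $\epsilon\leq1$, Theorem \ref{bochner} and Lemma \ref{prelim}(2) give
\[
\cE^2\leq\nm{\cD u}^2+C\epsilon\mathcal M^2,\qquad s\nm u\leq s\mu\nm u_{-1}+C(\cE+\nm u).
\]
For small $\epsilon_0$, we conclude, using also Lemma \ref{prelim}(3), that
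\begin{align}
\mathcal M&\leq C(\nm{\cD u}+s\mu\nm u_{-1}),\label{fred}\\
\nm{(\Lambda^r\cD\Lambda^{-r}-\cD)u}&\leq\tfrac12(\nm{\cD u}+s\mu\nm u_{-1})\qquad(|r|\leq2).\label{rel}
\end{align}

\emph{Self-adjointness.} Let $v\in L^2$ satisfy $(\cD\pm\ii s)v=0$, and put $u=\Lambda^{-2}v$. Since $\cD$ has order two, \eqref{rel} applies to $u\in L^2_2$. With $r=-2$ it gives
\[
(\nm{\cD u}^2+s^2\nm u^2)^{1/2}=\nm{(\cD\pm\ii s)u}\leq\tfrac12(\nm{\cD u}+s\nm u),
\]
so $u=0$. The closure of $\cD$ is thus self-adjoint, with domain $\Dom=\{u\in L^2:\cD u\in L^2\}$. All our estimates extend to $\Dom$. By \eqref{fred} and the compactness of $L^2\subset L^2_{-1}$, the operator $\cD$ is Fredholm.

\emph{Regularity.} By \eqref{fred} and \eqref{rel}, the operators $\cD+t(\Lambda\cD\Lambda^{-1}-\cD)$, $t\in[0,1]$, form a continuous path of semi-Fredholm operators $\Dom\to L^2$. Hence $\cD:\Lambda^{-1}\Dom\to L^2_1$ has index zero. Its kernel is contained in $\ker\cD$. Its range is contained in $L^2_1\cap(\ker\cD)^\perp$, which has codimension $\dim\ker\cD$ in $L^2_1$. Both inclusions must be equalities. Thus
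\begin{equation}\label{reg}
u\in\Dom,\ \cD u\in L^2_1\quad\Longrightarrow\quad u\in L^2_1.
\end{equation}

\emph{Cohomology.} The identity $\nm{\cD u}^2=\nm{\widetilde du}^2+\nm{\widetilde d^{\,*}u}^2$ extends from smooth forms to $\Dom$. In particular, $\cD^2$ preserves the degree. Since smooth forms are a core, $\widetilde d^{\,*}\Dom$ is orthogonal to every $\widetilde d$-closed $v\in L^2$, and $\ker\cD$ is orthogonal to $L^2\cap\widetilde dL^2$. Write a closed $v\in L^2$ as $v_0+\cD u$, with $v_0\in\ker\cD$ and $u\in\Dom$. Then $\widetilde d^{\,*}u=0$, so $v=v_0+\widetilde du$. If $v\in L^2_1$, then $v_0,u\in L^2_1$ by \eqref{reg}.

Let $\mathcal K_s$ be the complex of forms $v$ such that the components of $v$ and $d_Pv$ of bidegree $(p,p')$ lie in $L^2_{p-s}$. It does not depend on $\lambda$ or $\mu$. We have shown that $\Xi$ identifies $\ker\cD$ with both $H^*(\mathcal K_s)$ and $H^*(\mathcal K_{s-1})$. So the inclusion $\mathcal K_{s-1}\subset\mathcal K_s$ is a quasi-isomorphism. The hypothesis persists when $s$ increases with $k$ and $\lambda$ fixed. The distributional complex is the union of the $\mathcal K_s$, and cohomology commutes with direct limits.
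\end{proof}

\section{Vanishing theorem and Riemann--Roch formula}\label{sec:RR}
We compute $\ker\cD$ in Subsection \ref{sub:kernel}. In Subsection \ref{sub:dual} we pass to smooth coefficients and complete the proof of Theorem \ref{main1}.

\subsection{Comparison with the lowest Landau level}\label{sub:kernel}
Take $\lambda=\sqrt s$ and $k\geq s^3$. Then $\er\leq s^{-1}\cE+2\nm u$, and Proposition \ref{hodge} applies for large $s$. Write $\widehat u=\mu\Lambda^{-1}u$.

\begin{proposition}\label{kernel}
There is $s_0\geq n$ such that the following holds for each $s\geq s_0$ and all $k\geq k(s)$. The kernel of $\cD$ lies in degree $\nu$ and has dimension $\int_M\ch(L^{(k)})\Td(Q)$. Its elements satisfy $\nm u\leq2\nm{\widehat u}$. On its orthogonal complement, $\cD^2\geq s$.
\end{proposition}

Rescale $g_J$ by $s/\mu^2$ on $F$ and by $\mu^2/s$ on $G$. The new metric is again $\omega$-compatible. Let $\Box'$ be its rescaled Bochner Laplacian on $S\otimes L^{(k)}$, and put
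\[
\cE'(u)^2:=s\langle\Box'u,u\rangle=\mu^2\nm{\eta u}^2+s^2\mu^{-2}\nm{\xi u}^2+s\nm{\zeta u}^2.
\]

\begin{lemma}\label{compare}
We have $\cE'(\widehat u)\leq\cE(u)+C\er(u)$ and $\cE(\widehat u)\leq\cE'(u)+C\nm u$.
\end{lemma}
\begin{proof}
We compare the three components separately. By \eqref{comm},
\[
\sqrt s\,\nm{\zeta\widehat u}\leq\sqrt s\,\nm{\zeta u}+C\nm u,
\]
which serves for both inequalities. For the first, $s\mu^{-1}\nm{\xi\widehat u}=s\nm{\xi\Lambda^{-1}u}$, and \eqref{conj2} with $z=\pm1$ gives
\[
\mu\nm{\eta\widehat u}\leq\nm{\Lambda^2\eta\Lambda^{-1}u}\leq\nm{\eta\Lambda u}+C\er(u).
\]
For the second, $\nm{\eta\Lambda\widehat u}=\mu\nm{\eta u}$, and \eqref{comm} gives $s\nm{\xi\Lambda^{-1}\widehat u}\leq s\mu^{-1}(\nm{\xi u}+C\nm u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Apply Theorem \ref{gap} to $\Box'$ on each eigenbundle of $\tau$. For $k\geq k(s)$ we obtain a spectral subspace $K'\subset\Gamma(M,\det P_-^*\otimes L^{(k)})$ such that $\Box'+\tau\leq s^{-1}$ on $K'$ and $\Box'+\tau\geq\frac32$ on $K'^\perp$. We have $T^{1,0}M\cong F_\C\oplus P_+^*\oplus P_-$ and $Q\cong P^*$. Also, $\ch(\det P_-^*)\Td(P_-)=\Td(P_-^*)$. Hence
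\[
\dim K'=\int_M\ch(L^{(k)})\Td(Q).
\]
Let $K$ be the spectral subspace of $\cD^2$ for the interval $[0,s]$.

Let $u\in K$ be a unit vector. Theorem \ref{bochner} gives $\cE(u)=O(\sqrt s)$ for large $s$, hence $\er(u)=O(1)$. By Lemma \ref{prelim}(2), $\nm{\widehat u}^2=1-O(s^{-1})$. Since $\tau$ commutes with the non-negative operator $1-\mu^2\Lambda^{-2}$, we also have $\langle\tau\widehat u,\widehat u\rangle=\langle\tau u,u\rangle+O(s^{-1})$. Lemma \ref{compare} and Theorem \ref{bochner} now give
\[
s\langle(\Box'+\tau)\widehat u,\widehat u\rangle\leq\nm{\cD u}^2+O(\sqrt s)\leq s+O(\sqrt s).
\]
For large $s$, it follows that $\widehat u\notin K'^\perp$. So projecting $\widehat u$ onto $K'$ defines an injection $K\to K'$ that preserves the degree. Thus $K$ lies in degree $\nu$. As $\cD$ preserves $K$ and changes the parity of the degree, $K=\ker\cD$.

Conversely, let $u\in K'$ be a unit vector. Then $\cE'(u)^2\leq ns+1$, and
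\[
1-\nm{\widehat u}^2\leq\mu^{-2}\nm{h\nabla u}^2\leq s^{-2}\cE'(u)^2=O(s^{-1}).
\]
Since $\tau\widehat u=-n\widehat u$, Lemma \ref{compare} and Theorem \ref{bochner} give $\nm{\cD\widehat u}^2=O(\sqrt s)$. For large $s$ this is less than $s\nm{\widehat u}^2$. Hence $\dim K\geq\dim K'$.
\end{proof}

For fixed $s$, the norms defined by $\mu(s)$ and by $\mu=1$ are equivalent uniformly in $k$. Reading Proposition \ref{kernel} in degree zero, we obtain:

\begin{corollary}\label{estimates}
Let $\nu=0$ and $\mu=1$. For large $k$, $\cH_{P,k}\subset L^2_{-s_0}$. For each $s\geq s_0$ there is $C_s$ such that, for all large $k$:
\begin{enumerate}
\item $\nm u_{-s}\leq C_s\nm u_{-s-1}$ for all $u\in\cH_{P,k}$;
\item if $v\in L^2_{-s}$ is a section of $L^{(k)}$ with $d_Pv\in L^2_{1-s}$, then there is $u\in\cH_{P,k}$ such that $\nm{v-u}_{-s}\leq C_s\nm{hd_Pv}_{1-s}$.
\end{enumerate}
\end{corollary}

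\subsection{Smooth coefficients}\label{sub:dual}

\begin{proof}[Proof of Theorem \ref{main1}]
Propositions \ref{hodge} and \ref{kernel}, with $s=s_0$, prove the assertions about $H^*_{-\infty}$. For the others we follow Serre's duality argument \cite{Ser}.

The bundle $Q^*\subset(TM/F)^*_\C$ has its Bott connection along $P$ and a metric parallel along $F$. The flat $P$-connection on $\mathbf L'=\mathbf L^*\otimes\det Q^*$ therefore extends to a unitary connection. Indeed, unitarity determines it along $\overline P$, consistently on $P\cap\overline P$, and we extend it arbitrarily to a complement of $E$. By Stokes' theorem, the dual of the smooth complex of $L^{(k)}$ is the distributional complex of $(L^*)^{\otimes k}\otimes\mathbf L'$, with degree $q$ paired to degree $n-q$.

Apply the first part to $(M,-\omega,L^*,\mathbf L')$, for which $\nu$ becomes $n-\ell-\nu$. For large $k$, the dual complex has cohomology only in that degree, of dimension
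\[
(-1)^n\int_M\ch\big((L^{(k)})^*\big)\Td(Q^*)=\int_M\ch(L^{(k)})\Td(Q).
\]
Its coboundaries have finite codimension in its cocycles, so they are closed, by the open mapping theorem for duals of Fr\'echet--Schwartz spaces. By the closed range theorem, the differentials of the smooth complex also have closed range. The cohomologies of the two complexes are then dual to each other.
\end{proof}

\section{Toeplitz operators in non-negative polarization}\label{sec:toeplitz}
In this section $\nu=0$. Subsection \ref{sub:reduction} reduces differential operators on quantum states to functions, and Subsection \ref{sub:bks} shows that $B_k$ is invertible. Subsection \ref{sub:star} completes the proof of Theorem \ref{main2}. In these three subsections, $J$ is an arbitrary compatible structure and $\mu=1$. Subsection \ref{sub:inner} treats the inner product.

\subsection{Reduction of differential operators to functions}\label{sub:reduction}
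Let $\Diff=\bigcup_m\Diff^m$, acting on $L^{(k)}$, and let $\widehat{\Diff}$ be its $h$-adic completion. Symmetrized covariant derivatives identify $\Diff$ with $\Gamma(M,\operatorname{Sym}TM_\C)[h]$. In this description, the product is given by bidifferential operators. By \eqref{ccr}, $\Diff/h\Diff$ is the algebra of sections of the bundle of polynomial Weyl algebras of $TM_\C$. The algebra $\Diff$ is $\mathbb Z/2$-graded, with $h$ and $h\nabla_X$ odd and functions even. The operator $\Box$ is even.

Write $\Pi=\Pi_k$. Here a family of operators is called $O(h^N)$ if it is $O(h^N)$ from $L^2_{-r}$ to $L^2$ for every $r$. Between expressions involving elements of $\widehat{\Diff}$, we write $\simeq$ if their truncations modulo $h^N$ differ by $O(h^N)$ for every $N$.

\begin{proposition}\label{reduction}
There are $\C[[h]]$-linear maps $\alpha:\widehat{\Diff}\to\mathcal C^\infty(M)[[h]]$ and $\mathsf R_0:\widehat{\Diff}\to\widehat{\Diff}$ such that, for $A\in\widehat{\Diff}$ and $f\in\mathcal C^\infty(M)$,
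\[
\Pi A\simeq\Pi\,\alpha(A)\ \text{ on }\cH_{P,k},\qquad\Pi f\Pi\simeq\Pi\,\mathsf R_0(f).
\]
Both maps preserve parity, are given by differential operators at each order in $h$, and fix functions modulo $h$.
\end{proposition}

Choose finitely many global sections $Z_j$ of $T^{1,0}M$ such that $\sum_jZ_j\otimes\overline Z_j$ is the inverse Hermitian metric. Put $a_j=h\nabla_{\overline Z_j}$. By \eqref{ccr}, modulo $h\Diff$,
\begin{equation}\label{ladder}
\Box\equiv n+2\sum_ja_j^*a_j,\qquad\ad a_j\equiv-2a_j,\qquad\ad a_j^*\equiv2a_j^*,\qquad\ad f\equiv0.
\end{equation}
The following lemma, in the spirit of Davis--Kahan \cite{DK}, turns such congruences into estimates.

\begin{lemma}\label{shift}
Let $A\in\Diff$ and $c\in\mathbb R$ satisfy $(\ad-c)^NA\in h^N\Diff$. Let $I$ be a bounded interval, and let $I'$ be a closed set at positive distance from $I-c$. Then $1_I(\Box)A1_{I'}(\Box)=O(h^N)$.
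\end{lemma}
\begin{proof}
Let $I-c$ have centre $x_0$, radius $\varrho$ and distance $\delta$ from $I'$. Suppose that $X=1_I(\Box)X1_{I'}(\Box)$ is a smoothing operator. Then
\[
\nm{(\Box-c-x_0)X}\leq\varrho\nm X,\qquad\nm{X(\Box-x_0)}\geq(\varrho+\delta)\nm X.
\]
Hence $\nm{(\ad-c)X}\geq\delta\nm X$. Apply this $N$ times, starting from $X=1_I(\Box)A1_{I'}(\Box)\Lambda^r$, and use Proposition \ref{calculus}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
By \eqref{ladder}, $\ad$ is diagonalizable modulo $h$, with eigenvalues in $2\mathbb Z$. Expand $(z-\ad)^{-1}$ in powers of $h$. Applied to a given element and reduced modulo $h^N$, it is a rational function of $z$ with poles in $2\mathbb Z$. Let $\mathsf R_m$ be its residue at $2m$. The $\mathsf R_m$ are idempotents that commute with $\ad$, preserve parity and sum to the identity. Since $(\ad-2m)\mathsf R_m$ is divisible by $h$, its $N$th power $(\ad-2m)^N\mathsf R_m$ is divisible by $h^N$. Lemma \ref{shift} and Theorem \ref{gap} give
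\[
\Pi\,\mathsf R_m(f)\Pi\simeq0\ \ (m\neq0),\qquad\Pi\,\mathsf R_0(f)(1-\Pi)\simeq0,\qquad\Pi\,\mathsf R_1(a_j^*)\simeq0.
\]
The first two relations prove the assertion on $\mathsf R_0$.

The form $\ii\omega(v,\overline v)$ is negative on $T^{1,0}M$ and non-negative on $P$. Thus $TM_\C=T^{1,0}M\oplus P$. Order the monomials of the Weyl algebra with $T^{1,0}M$ on the left and $P$ on the right. Let $\Upsilon_i$ be finitely many global sections spanning $P$. Since $\mathsf R_1(a_j^*)\equiv a_j^*$, every $A\in\widehat{\Diff}$ can be written as
\[
A=\alpha_0(A)+\sum_j\mathsf R_1(a_j^*)A_j+\sum_iA_i'\,h\nabla_{\Upsilon_i}+hA^{(1)}.
\]
The function $\alpha_0(A)$ and the operators $A_j,A_i'$ can be chosen to depend $\mathcal C^\infty(M)$-linearly on $A$ modulo $h$, compatibly with parity. The first sum is negligible after applying $\Pi$. The second sum annihilates $\cH_{P,k}$. Repeat the construction with $A^{(1)}$ in place of $A^{(0)}=A$, and so on, and put $\alpha(A)=\sum_jh^j\alpha_0(A^{(j)})$.
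\end{proof}

\subsection{The pairing is an isomorphism}\label{sub:bks}

\begin{proposition}\label{bks}
For large $k$, $B_k$ is an isomorphism. For $s\geq s_0$, the norms $\nm{\Pi u}$ and $\nm u_{-s}$ are equivalent on $\cH_{P,k}$, uniformly in $k$.
\end{proposition}

Let $\Pi^{(m)}$ be the spectral projection of $\Box$ for $[n+2m-\frac12,n+2m+\frac12]$. For large $k$, $\Pi^{(0)}=\Pi$ and $\Pi^{(-1)}=0$. The next lemma is known \cite{FT,Cha}, and we include a short proof.

\begin{lemma}\label{landau}
As $k\to\infty$, the eigenvalues of $\Box$ accumulate only at $n+2\mathbb N$. For each $m\geq-1$,
\[
a_j\Pi^{(m+1)}=\Pi^{(m)}a_j+O(h),\qquad a_j^*\Pi^{(m)}=\Pi^{(m+1)}a_j^*+O(h).
\]
\end{lemma}
\begin{proof}
Let $u_k$ be unit eigensections whose eigenvalues tend to $x$ along a subsequence. By \eqref{ladder}, $2\sum_j\nm{a_ju_k}^2\to x-n$ and $(\Box-x+2)a_ju_k\to0$. So $x\geq n$, and if $x>n$ then $x-2$ is again an accumulation point. This proves the first claim. The identities follow from it and Lemma \ref{shift} with $N=1$, applied to $a_j$ and $a_j^*$.
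\end{proof}

\begin{proof}[Proof of Proposition \ref{bks}]
Clearly $\nm{\Pi u}\leq C\nm u_{-s}$. Let $u\in\cH_{P,k}$. By Lemma \ref{shift}, $\Pi f(1-\Pi)=O(h)$ for every function $f$. Proposition \ref{reduction} therefore gives, for each $A\in\Diff$,
\[
\nm{\Pi Au}\leq C_A(\nm{\Pi u}+h\nm u_{-s}).
\]
By \eqref{ladder}, $\nm{\Pi^{(m+1)}v}^2\leq2\sum_j\nm{a_j\Pi^{(m+1)}v}^2$ for $m\geq0$ and large $k$. By Lemma \ref{landau} and induction on $m$, the displayed bound thus holds with any $\Pi^{(m)}$ in place of the first $\Pi$. For fixed $R$ and large $k$, Corollary \ref{estimates}(1) now gives
\[
\nm u_{-s}\leq C\nm u_{-s-1}\leq C_R(\nm{\Pi u}+h\nm u_{-s})+CR^{-1/2}\nm u_{-s},
\]
where we have separated the levels $m<R$ from the rest of the spectrum. Choose $R$ large and then $k$ large. This proves the equivalence of norms, so $B_k$ is injective. Since $Q\cong T^{1,0}M$, Theorems \ref{main1} and \ref{gap} show that $\cH_{P,k}$ and $\cH_{J,k}$ have the same dimension.
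\end{proof}

\subsection{The action of the star product}\label{sub:star}
We recall what we need from \cite[Sections 3--5]{WY}. One realizes $Q$ as a Lagrangian complement of $P$ and chooses a torsion-free connection on it. The Weyl bundle $\widehat{\operatorname{Sym}}\,T^*M_\C[[\hbar]]$ has a fibrewise product $\star^{\mathrm F}$. This product is additive for the \emph{weight}, which is the degree in $P^*$ plus the degree in $\hbar$. Elements of finite weight act on $\widehat{\operatorname{Sym}}\,Q^*\otimes L^{(k)}$ by a module action $\circledast_k^{\mathrm F}$. Let $\pi_Q$ be the projection to degree zero in $Q^*$. The following statements hold locally.
\begin{itemize}
\item The two bundles carry flat connections $D$ and $\nabla^{\mathrm K}$, for which $\circledast_k^{\mathrm F}$ obeys the Leibniz rule. Moreover, $\pi_Q\nabla^{\mathrm K}=d_P\pi_Q$.
\item $D=D_0-\delta_P$, where $D_0$ preserves the weight. The operator $\delta_P$ lowers the weight by one and produces one-forms vanishing on $Q$.
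\item Each formal function $f$ has a $D$-flat lift $\mathbf J_f$, and $\mathbf J_f\star^{\mathrm F}\mathbf J_g=\mathbf J_{f\star g}$.
\item Each smooth section $u$ of $L^{(k)}$ has a lift $\mathfrak j(u)$, which is flat if $u$ is polarized. If $\nabla^{\mathrm K}\sigma$ vanishes on $Q$, then $\sigma=\mathfrak j(\pi_Q\sigma)$, since $\sigma$ solves the equation defining the lift in \cite[Subsection 3.4]{WY}.
\item Put $a\circledast_ku=\pi_Q(a\circledast_k^{\mathrm F}\mathfrak j(u))$. If $a$ has weight $r$, then $a\circledast_k$ is $k^{-r}$ times a combination, independent of $k$, of covariant derivatives of order at most $r$.
\end{itemize}
By the last statement, an element of weight $r$ acts by an even element of $h^r\Diff^r$. By definition, $T_{f,r,k}=(\mathbf J_f)_r\circledast_k$, where the subscript denotes the weight. Put
\[
\rho_N(f)=\sum_{r\leq N}T_{f,r,k},\qquad\rho(f)=\sum_{r\geq0}T_{f,r,k}\in\widehat{\Diff}.
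\]
Then $\rho(f)$ is even, and $\rho(f)\equiv f$ modulo $h$.

\begin{lemma}\label{trunc}
There are $A\in\Diff^N$, with values in $P^*\otimes L^{(k)}$, and $A'\in\Diff$ such that, on $\cH_{P,k}$,
\[
hd_P\,\rho_N(g)=h^{N+1}A,\qquad\rho_N(f)\rho_N(g)-\rho_N(f\star g)=h^{N+1}A'.
\]
\end{lemma}
\begin{proof}
Locally, $P$ is spanned by constant vector fields in suitable coordinates, and $L^{(k)}$ has a polarized frame \cite{Raw}. By convolution, it suffices to prove the identities on local smooth polarized sections $u$.

Put $\sigma=(\mathbf J_g)_{\leq N}\circledast_k^{\mathrm F}\mathfrak j(u)$. Since $D\mathbf J_g=0$, we have $D(\mathbf J_g)_{\leq N}=\delta_P(\mathbf J_g)_{N+1}$, which has weight $N$. Therefore
\[
\nabla^{\mathrm K}\sigma=\big(\delta_P(\mathbf J_g)_{N+1}\big)\circledast_k^{\mathrm F}\mathfrak j(u).
\]
Applying $\pi_Q$ gives the first identity. The right side vanishes on $Q$, so $\sigma=\mathfrak j(\rho_N(g)u)$. Hence
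\[
\rho_N(f)\rho_N(g)u=\big((\mathbf J_f)_{\leq N}\star^{\mathrm F}(\mathbf J_g)_{\leq N}\big)\circledast_ku.
\]
The product in parentheses differs from $(\mathbf J_{f\star g})_{\leq N}$ by terms of weight between $N+1$ and $2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The assertions on $B_k$ are Proposition \ref{bks}. They show that the projection $\mathcal P=B_k^{-1}\Pi$ onto $\cH_{P,k}$ is uniformly bounded from every $L^2_{-r}$ to every $L^2_{-s}$ with $s\geq s_0$.

Put $\cI f=\alpha(\rho(f))$ and $\cI'f=\alpha(\mathsf R_0(f))$. By parity, both are series in $\hbar=\ii h^2$ with leading term $f$. By Proposition \ref{reduction}, $(\Pi f\Pi)B_k\sim B_kT_{\cI'f,k}$. This proves (1) with $\mathcal G=\cI'^{-1}$.

The same proposition gives $T_{(\cI f)_{[N]},k}=\mathcal P\rho_N(f)+O(h^{N+1})$ on $\cH_{P,k}$. Apply Corollary \ref{estimates}(2), with $s+N+1$ in place of $s$, to $v=\rho_N(f)u$. Since $1-\mathcal P$ annihilates $\cH_{P,k}$, Lemma \ref{trunc} yields
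\[
\nm{(1-\mathcal P)\rho_N(f)u}_{-s-N-1}\leq Ch^{N+1}\nm u_{-s}.
\]
This proves (3). Together with Lemma \ref{trunc}, it also gives, on $\cH_{P,k}$,
\[
\mathcal P\rho_N(f)\,\mathcal P\rho_N(g)=\mathcal P\rho_N(f)\rho_N(g)+O(h^{N+1})=\mathcal P\rho_N(f\star g)+O(h^{N+1}).
\]
Since $N$ is arbitrary, (2) follows.
\end{proof}

\subsection{The inner product on quantum states}\label{sub:inner}
Assume the hypotheses of Theorem \ref{main3}, and fix an integer $s>s_0$. We now let $\mu$ vary. For a nonzero $u\in\cH_{P,k}$, let $\mathsf m_u$ be its spectral measure for $\Box$, and put
\[
\Theta_u(\mu)=\mu^{2s-\ell}\nm u_{-s}^2=\mu^{2s-\ell}\int(\mu^2+x)^{-s}\,d\mathsf m_u(x).
\]

\begin{lemma}\label{flux}
We have $|\Theta_u'(\mu)|\leq C\mu^{-2}\Theta_u(\mu)$, with $C$ independent of $k$, $u$ and $\mu\geq1$.
\end{lemma}
\begin{proof}
Put $w=\Lambda^{-s-1}u$, and write $\equiv$ for equality up to $O(\nm w\nm w_1)$. Such errors are $O(\mu^{-1}\nm u_{-s}^2)$. Differentiation gives
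\[
\mu^{1+\ell-2s}\Theta_u'(\mu)=2s\nm{h\nabla w}^2-\ell\nm u_{-s}^2.
\]
Since $u$ is polarized, \eqref{comm} gives $\nm{hd_Pw}\leq C\nm w$. Integration by parts exchanges derivatives along $P$ and $\overline P$, so $\nm{\eta w}^2+\nm{\zeta w}^2\equiv0$. It remains to show that $2s\nm{\xi w}^2\equiv\ell\nm u_{-s}^2$.

Let $(e)$ be an $F$-parallel orthonormal frame of $G\oplus W$. By \eqref{eY}, we have $\eta_j(h\nabla_eu)=\ii\omega(e,Y_j)u$. This has two consequences. First, $\eta^*\xi u=-\ii\ell u$. Second,
\[
(\ad\eta)u=-\eta\Box u=2\ii\xi u+h^2\kappa(h\nabla u)+bu,
\]
where $b\in\Diff^0$ and $\kappa$ is a real bundle map, with local coefficients $Y_j(\operatorname{div}e)$. By Proposition \ref{calculus}(3) and Lemma \ref{drift}, and since $\eta u=0$,
\[
\eta\Lambda^{-2s}u=s\Lambda^{-2s-2}(\ad\eta)u+Ru,\qquad R\in\Op^{-2s-2}.
\]
Pair this with $\xi u$ and use \eqref{comm}. We get
\[
\ii\ell\nm u_{-s}^2=\langle\eta\Lambda^{-2s}u,\xi u\rangle\equiv2\ii s\nm{\xi w}^2+sh^2\langle\kappa(h\nabla w),\xi w\rangle.
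\]
The operator $\xi^*\kappa h\nabla$ has real principal symbol, so it is symmetric modulo $\Diff^1$. Taking imaginary parts completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{flux}, the limit $\Theta_u(\infty)$ exists and is positive, and
\begin{equation}\label{unif}
\big|\log\Theta_u(\infty)-\log\Theta_u(\mu)\big|\leq C/\mu.
\end{equation}
Karamata's theorems for Stieltjes and Laplace transforms \cite[Section 1.7]{BGT} say that, for a positive measure, the two limits below exist together and satisfy
\begin{equation}\label{kar}
\lim_{t\to0}t^{\ell/2}\int e^{-tx}\,d\mathsf m_u(x)=\frac{\Gamma(s)}{\Gamma(s-\ell/2)}\,\Theta_u(\infty).
\end{equation}
So $\langle\,\cdot\,,\,\cdot\,\rangle_P$ exists and is positive definite.

Take any sequence $u_k\in\cH_{P,k}$ with $\nm{\Pi u_k}=1$, and put $u^{(m)}=\Pi^{(m)}u_k$. By Proposition \ref{bks}, $\int(1+x)^{-s_0}d\mathsf m_{u_k}$ is bounded. Choose the sections $\overline Z_j$ of two kinds: sections of $P_+$, and sections $(X+\ii JX)/\sqrt2$ with $X\in\Gamma(G)$. For the first kind, $a_ju_k=0$, so $a_ju^{(m)}=O(h)$ by Lemma \ref{landau}. For the second kind, $a_j+a_j^*$ is a derivative along $F$ modulo $h\Diff^0$, so
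\[
a_ju^{(m+1)}=-a_j^*u^{(m-1)}+O(h).
\]
Moreover, the sum of $[a_j,a_j^*]$ over the second kind equals $\ell$ modulo $h\Diff$. Summing squared norms and using \eqref{ladder}, we obtain
\[
(m+1)\nm{u^{(m+1)}}^2=(m-1+\ell)\nm{u^{(m-1)}}^2+o(1)\qquad(m\geq0).
\]
Thus $\nm{u^{(2j+1)}}\to0$, and $\nm{u^{(2j)}}^2$ tends to the coefficient of $y^j$ in $(1-y)^{-\ell/2}$. In other words, $\mathsf m_{u_k}$ converges vaguely to the measure $\mathsf m_0$ with
\[
\int e^{-tx}\,d\mathsf m_0(x)=e^{-nt}(1-e^{-4t})^{-\ell/2}.
\]
Since $s>s_0$, the values $\Theta_{u_k}(\mu)$ converge, for each $\mu$, to the corresponding value for $\mathsf m_0$. By \eqref{unif}, the same holds at $\mu=\infty$. Hence the limit \eqref{kar} for $u_k$ tends to $4^{-\ell/2}$. As $\Delta_k=k\Box$, this says that $(k/\pi)^{\ell/2}\langle u_k,u_k\rangle_P\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
By Theorem \ref{main2}(3) with $N=1$, the operator $T_{f,k}$ depends on $J$ only up to $O(k^{-1})$. Using an adapted $J$, Theorems \ref{main2}(1) and \ref{main3} show that $T_{f,k}^*-T_{\overline f,k}\to0$ for each of the two polarizations.

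Now use one $J$ for both, and put $A_k=k^{(\ell_2-\ell_1)/4}(B_k^{P_2})^{-1}B_k^{P_1}$, where $\ell_i$ is the rank of $P_i\cap TM$. By Theorems \ref{main2} and \ref{main3}, $A_k$ and $A_k^{-1}$ are uniformly bounded, and $A_k$ intertwines the Toeplitz operators up to $O(k^{-1})$. Taking adjoints gives $[A_k^*A_k,T^{P_1}_{f,k}]\to0$. By polynomial approximation, the same holds for $(A_k^*A_k)^{-1/2}$. Take $U_k=A_k(A_k^*A_k)^{-1/2}$.
\end{proof}

\section{Polarizations with non-compact leaves}\label{sec:ex}
Subsection \ref{sub:examples} lists Riemannian polarizations that are not reducible. Subsection \ref{sub:counter} proves Theorem \ref{main4}.

\subsection{Examples}\label{sub:examples}
\subsubsection{Symplectic tori}
Every translation invariant polarization of a torus is Riemannian. The symplectic form need not be invariant. For a fixed invariant form, almost every invariant real polarization has dense leaves.

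\subsubsection{The Kodaira--Thurston manifold}
Let $e^1,\dots,e^4$ be the standard coframe, with $de^3=-e^1\wedge e^2$ and the other forms closed. Take $\omega=2\pi(e^1\wedge e^3+e^2\wedge e^4)$. For $c\in\mathbb R$, the common kernel of $e^1$ and $e^2-ce^4$ is Lagrangian. It is Riemannian, being defined by closed one-forms. If $c$ is irrational, no leaf is compact. This manifold has no K\"ahler polarization.

\subsubsection{Mixed polarizations}
Let $X$ be a compact prequantized K\"ahler manifold on which $\mathbb Z^2$ acts, preserving all the structure. On $M=(\mathbb R^2\times X)/\mathbb Z^2$, take $P=\C(\partial_x+c\,\partial_y)\oplus T^{0,1}X$. Its real part is spanned by a Killing field, so $P$ is Riemannian. For irrational $c$, it has no compact real leaf.

\subsection{Complete leaves do not suffice}\label{sub:counter}
Let $\gamma$ be an orientation preserving diffeomorphism of $S^1=\mathbb R/\mathbb Z$. Equip $S^1\times[0,2\pi]$ with $\omega=dp\wedge dx$ and the connection $d-\ii p\,dx$. Glue the two ends by
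\[
(x,p)\mapsto\big(\gamma(x),(p-2\pi)/\gamma'(x)\big),
\]
with transition function $e^{2\pi\ii x}$. This gives a prequantized torus, polarized by $\partial_p$. The Mayer--Vietoris sequence identifies $H^1(M,\mathcal L^{\otimes k})$ with the cokernel of $U_\gamma-1$ on $\mathcal C^\infty(S^1)$, where
\[
U_\gamma u=e^{2\pi\ii kx}\,u\circ\gamma.
\]
If $\gamma$ is any rotation, then $U_\gamma$ shifts the Fourier modes by $k$, up to phases. The cokernel then has dimension $k$, in agreement with Theorem \ref{main1}. We perturb the rotations by a Baire argument in the style of Anosov--Katok \cite{AK}.

Let $\mathcal A$ be the closure, in the group of smooth diffeomorphisms, of the smooth conjugates of rotations. For $k,r\geq1$, let $\mathcal A_{k,r}$ be the closed set of those $\gamma\in\mathcal A$ for which
\[
\nm u_{C^1}\leq r\nm{(U_\gamma-1)u}_{C^r}\quad\text{for all }u\in\mathcal C^\infty(S^1).
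\]

\begin{lemma}\label{meagre}
The set $\mathcal A_{k,r}$ has empty interior in $\mathcal A$.
\end{lemma}
\begin{proof}
Every nonempty open subset of $\mathcal A$ contains a map that is a rational rotation $R_{a/q}$ in some smooth coordinate $y$. For $\delta\in(0,1]$, put $z=\delta+\sin^2(\pi qy)$ and $Z=z\,\partial_y$. The flow of $Z$ has a period $T_\delta$, which tends to infinity as $\delta\to0$, and $R_{1/q}$ is its time $T_\delta/q$ map. So $\gamma=R_{a/q}\circ\exp(\epsilon Z)$ is conjugate to a rotation. Fix $\epsilon>0$ so small that $\gamma$ lies in the given open set for all $\delta$.

Let $\delta\to0$ along a sequence for which $T_\delta=N\epsilon$ with $q^2\mid N$. Then $aN/q+1$ is prime to $N$. So $\gamma$ has order $N$, and its powers are the maps $\exp(m\epsilon Z)$. Fix a function $\varphi$ with $\max|\varphi|=1$, supported in an interval of length less than $\epsilon/2$ on which $\sin^2(\pi qy)\geq\frac12$. Put $u=\sum_{m=0}^{N-1}U_\gamma^m\varphi$. The summands have disjoint supports, so $\nm u_{C^1}\geq N$.

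On the other hand, $(U_\gamma-1)u=(e^{\ii\Phi_N}-1)\varphi$, where $\Phi_N=\sum_{m<N}\Phi\circ\gamma^m$ and $\Phi=2\pi kx$. For $j\geq1$ we have $|Z^j\Phi|\leq C_jz$, and $|Z\log z|\leq C$, uniformly in $\delta$. Hence
\[
|Z^j\Phi_N(y)|\leq C_j\sum_{m<N}z(\exp(m\epsilon Z)y)\leq\frac{C_j'}{\epsilon}\int_0^{T_\delta}z(\exp(tZ)y)\,dt=\frac{C_j'}{\epsilon}.
\]
Since $z\geq\frac12$ on the support of $\varphi$, the norm $\nm{(U_\gamma-1)u}_{C^r}$ stays bounded. So $\gamma\notin\mathcal A_{k,r}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
The maps with irrational rotation number form a dense $G_\delta$ in $\mathcal A$. By Lemma \ref{meagre} and Baire's theorem, one of them, $\gamma$, lies in no $\mathcal A_{k,r}$.

By Denjoy's theorem, $\gamma$ is topologically conjugate to an irrational rotation. The foliation is therefore homeomorphic to a linear one. The successive segments of the leaf through $(x,0)$ have affine lengths $2\pi(\gamma^m)'(x)$, $m\in\mathbb Z$. By Denjoy's inequality \cite[Chapter VI]{Her}, $(\gamma^{\pm m})'$ is bounded below when $m$ runs through the denominators of the convergents of the rotation number. So every leaf is complete.

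If $U_\gamma u=u$, then $|u|$ is constant by minimality, and comparing winding numbers gives $u=0$. Suppose that $U_\gamma-1$ had finite dimensional cokernel for some $k$. By the open mapping theorem, it would be an isomorphism onto a closed subspace of $\mathcal C^\infty(S^1)$. Then $\gamma\in\mathcal A_{k,r}$ for some $r$, a contradiction.
\end{proof}

\appendix
\section{Proof of Proposition \ref{calculus}}\label{app}
Part (1) follows from the Leibniz rule, from \eqref{ccr}, and from $[h\nabla_X,b]=h\nabla_Xb$ for a bundle map $b$.

The same relations show that $((h\nabla)^j)^*(h\nabla)^j-\Box^j\in\Diff^{2j-1}$. Integrating by parts,
\[
\big|\nm{(h\nabla)^ju}^2-\langle\Box^ju,u\rangle\big|\leq C\sum_{i\leq j,\ i'<j}\nm{(h\nabla)^iu}\,\nm{(h\nabla)^{i'}u}.
\]
By induction, $\nm u_r^2$ is equivalent to $\sum_{j\leq r}\mu^{2(r-j)}\nm{(h\nabla)^ju}^2$ for $r\geq0$, uniformly in $k$ and $\mu\geq1$. This proves (2) for $r\geq0$. For $r<0$, the equivalence of norms and the case $m\leq1$ follow by duality. The general case follows by composition.

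Part (3) is immediate for $z=2$. For $z=-1$, put $R_t=(\Lambda^2+t)^{-1}$, so that $\Lambda^{-1}=\frac1\pi\int_0^\infty t^{-1/2}R_t\,dt$. Iterating $TR_t=R_tT+R_t(\ad T)R_t$ gives
\[
TR_t=\sum_{j\leq N}R_t^{j+1}\ad^jT+R_t^{N+1}(\ad^{N+1}T)R_t.
\]
The $j$th term integrates to $(-1)^j\binom{-1/2}{j}\Lambda^{-1-2j}\ad^jT$, which lies in $\Op^{m-j-1}$. In the remainder, $R_t^{N+1}\ad^{N+1}T$ lies in $\Op^{m-N-1}$ uniformly in $t$, and $R_t$ has norm at most $(1+t)^{-1}$ on each $L^2_r$. So the remainder integrates to an element of $\Op^{m-N-1}$. Multiplying on the left by $\Lambda$ proves (3) for $z=-1$. Finally, the set of $z$ for which (3) holds is closed under addition, by composing the expansions and using Vandermonde's identity. It is therefore all of $\mathbb Z$. \qed

\begin{thebibliography}{99}
\bibitem{And} J. E. Andersen, \emph{Geometric quantization of symplectic manifolds with respect to reducible non-negative polarizations}, Comm. Math. Phys. \textbf{183} (1997), 401--421.
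\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.
\bibitem{BMN} T. Baier, J. M. Mour\~ao and J. P. Nunes, \emph{Quantization of abelian varieties: distributional sections and the transition from K\"ahler to real polarizations}, J. Funct. Anal. \textbf{258} (2010), 3388--3412.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.
\bibitem{BMS} M. Bordemann, E. Meinrenken and M. Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. \textbf{165} (1994), 281--296.
\bibitem{BPU} D. Borthwick, T. Paul and A. Uribe, \emph{Legendrian distributions with applications to relative Poincar\'e series}, Invent. Math. \textbf{122} (1995), 359--402.
\bibitem{Cha} L. Charles, \emph{Landau levels on a compact manifold}, Ann. H. Lebesgue \textbf{7} (2024), 69--121.
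\bibitem{CM} A. Connes and H. Moscovici, \emph{The local index formula in noncommutative geometry}, Geom. Funct. Anal. \textbf{5} (1995), 174--243.
\bibitem{CF} S. Cosentino and L. Flaminio, \emph{Equidistribution for higher-rank Abelian actions on Heisenberg nilmanifolds}, J. Mod. Dyn. \textbf{9} (2015), 305--353.
\bibitem{DK} C. Davis and W. M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.
\bibitem{FT} F. Faure and M. Tsujii, \emph{Prequantum transfer operator for symplectic Anosov diffeomorphism}, Ast\'erisque \textbf{375} (2015).
\bibitem{FF} L. Flaminio and G. Forni, \emph{Equidistribution of nilflows and applications to theta sums}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 409--433.
\bibitem{FFY} H. Fujita, M. Furuta and T. Yoshida, \emph{Torus fibrations and localization of index I}, arXiv:0804.3258.
\bibitem{GU} V. Guillemin and A. Uribe, \emph{The Laplace operator on the $n$th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$}, Asymptotic Anal. \textbf{1} (1988), 105--113.
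\bibitem{HKY} M. Hamilton, Y. Karshon and T. Yoshida, \emph{Integral-integral affine geometry, geometric quantization, and Riemann--Roch}, arXiv:2411.10348.
\bibitem{Her} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.
\bibitem{ILMM} L. Ioos, W. Lu, X. Ma and G. Marinescu, \emph{Berezin--Toeplitz quantization for eigenstates of the Bochner Laplacian on symplectic manifolds}, J. Geom. Anal. \textbf{30} (2020), 2615--2646.
\bibitem{Kor} Yu. A. Kordyukov, \emph{Vanishing theorem for transverse Dirac operators on Riemannian foliations}, arXiv:0708.1698.
\bibitem{LY} N. C. Leung and Y. Yau, \emph{Deformation quantization via Toeplitz operators on geometric quantization in real polarizations}, arXiv:2104.05301.
\bibitem{LLSS} Y. Lin, Y. Loizides, R. Sjamaar and Y. Song, \emph{Riemannian foliations and geometric quantization}, arXiv:2209.13766.
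\bibitem{MM} X. Ma and G. Marinescu, \emph{The spin$^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. \textbf{240} (2002), 651--664.
\bibitem{MP} E. Miranda and F. Presas, \emph{Geometric quantization of real polarizations via sheaves}, arXiv:1301.2551.
\bibitem{Raw} J. H. Rawnsley, \emph{On the cohomology groups of a polarisation and diagonal quantisation}, Trans. Amer. Math. Soc. \textbf{230} (1977), 235--255.
\bibitem{Sch} M. Schlichenmaier, \emph{Deformation quantization of compact K\"ahler manifolds by Berezin--Toeplitz quantization}, Conf\'erence Mosh\'e Flato 1999, Vol. II, Kluwer, 2000, 289--306.
\bibitem{Ser} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. \textbf{29} (1955), 9--26.
\bibitem{Sni} J. \'Sniatycki, \emph{On cohomology groups appearing in geometric quantization}, Lecture Notes in Math. \textbf{570}, Springer, 1977, 46--66.
\bibitem{WY} D. Wang and Y. Yau, \emph{Quantization in polarization via transverse Poincar\'e--Birkhoff--Witt theorem}, arXiv:2512.15060.
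\bibitem{WY2} D. Wang and Y. Yau, \emph{Limits of quantization from mixed to real polarizations on toric varieties}, arXiv:2608.23436.
\bibitem{Wit} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.
\bibitem{Yam} M. Yamashita, \emph{A new construction of strict deformation quantization for Lagrangian fiber bundles}, arXiv:2003.06732.
\end{thebibliography}

\end{document}
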